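\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,array}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\lh}{lh}
\newcommand{\restr}{\mathbin{\upharpoonright}}

\title[Obligatory hypergraphs of arbitrary cardinality]
{Obligatory Hypergraphs of Arbitrary Cardinality: Bridges, Even Cycles, and Drifting Rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

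\begin{abstract}
We determine all uniform hypergraphs, finite or infinite, that occur in every
hypergraph of the same uniformity and sufficiently large chromatic number.
This removes the finiteness hypothesis from Li's solution of Erd\H{o}s
Problem~\#593. Besides his conditions on linearity, bridges and even cycles,
there is exactly one further obstruction: a ray in the Levi graph along which
a height function escapes to infinity with bounded setbacks.

A hypergraph of infinite size $\nu$ that meets the criterion is forced by
chromatic number above $\beth_\omega(\nu)$. If it is countable and has finite
blocks, the bound drops to $2^{\aleph_0}$, and to $\aleph_0$ when the height
escapes along no ray. We also construct a locally finite triple system that
can be omitted at chromatic number $\aleph_1$ but not above $2^{\aleph_0}$.
All results are theorems of ZFC.
\end{abstract}

\maketitle

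\section{Introduction}

Fix $k\ge3$, and call a $k$-uniform hypergraph a \emph{$k$-graph}. For a
$k$-graph $F$, let $\Spec(F)$ be the class of uncountable cardinals that are
chromatic numbers of $F$-free $k$-graphs. We call $F$ \emph{obligatory} if
$\Spec(F)$ is empty, and \emph{eventually obligatory} if $\Spec(F)$ is bounded.

Li \cite[Theorem~1.1 and Corollary~1.3]{Li} proved that the two notions
coincide for finite triple systems. They hold precisely when the system is
linear, its Berge cycles are even, and each edge is incident with a bridge of
the Levi graph. This solved Erd\H{o}s Problem~\#593. Here we classify the
eventually obligatory $k$-graphs of every cardinality. Li's conditions no
longer suffice, because the direction in which bridges are crossed begins to
matter.

Write $I(F)$ for the Levi graph, that is, the vertex--edge incidence graph of
$F$. A \emph{height function} is a map $h:V(F)\cup E(F)\to\mathbb Z$ such that,
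for each edge $e$:
\begin{itemize}
\item two vertices of $e$, its \emph{core}, have height $h(e)$, and the other
$k-2$, its \emph{tips}, have height $h(e)+1$;
\item the incidence between $e$ and each of its tips is a bridge of $I(F)$.
\end{itemize}
An integer sequence $(h_t)_{t<\omega}$ is \emph{$n$-drifting} if
\[
 h_t\to+\infty\qquad\text{and}\qquad h_t\ge h_s-n\quad\text{whenever }s<t,
\]
or if the same holds for $(-h_t)$. It is \emph{drifting} if it is $n$-drifting
for some $n<\omega$. These terms apply to a ray (a one-way infinite path) of
$I(F)$ through its sequence of heights.

\begin{theorem}[Classification in all cardinalities]\label{thm:main}
Let $F$ be any $k$-graph and put $\nu=|V(F)|+\aleph_0$. The following are
equivalent.
\begin{enumerate}
\item $F$ is eventually obligatory;
\item $F$ occurs in every $k$-graph of chromatic number greater than
$\beth_\omega(\nu)$;
\item $F$ is linear, all its Berge cycles have even length, and it has a
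height function with no drifting ray.
\end{enumerate}
\end{theorem}

A \emph{block} is a class of edges under the equivalence relation generated by
lying on a common Berge cycle. For countable systems with finite blocks, much
smaller chromatic numbers suffice.

\begin{theorem}[Countable thresholds]\label{thm:countable}
Let $F$ be a countable $k$-graph with finite blocks that satisfies
Theorem~\ref{thm:main}(iii) with the height function $h$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $F$ occurs in every $k$-graph of chromatic number greater than
$2^{\aleph_0}$.
\item If there is no ray along which $|h|\to\infty$, then $F$ is obligatory.
\end{enumerate}
\end{theorem}

The hosts used for the negative half have prescribed chromatic number.

\begin{corollary}[Full spectra]\label{cor:full}
Suppose that $F$ fails Theorem~\ref{thm:main}(iii), and that $F$ is linear or
$k=3$. Then $\Spec(F)$ contains every uncountable cardinal.
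\end{corollary}

A finite system has no rays, so Li's intrinsic criterion is the finite
$3$-uniform case of Theorem~\ref{thm:countable}(b) and
Corollary~\ref{cor:full}.

\begin{example}\label{ex:trees}
Let $T$ be an oriented tree. Form a triple system $F_T$ by replacing each arc
$u\to v$ with a loose $4$-cycle, otherwise on new vertices, in which $u$ has
degree two and $v$ is the private vertex of an edge containing $u$. The height
function of $F_T$ is unique up to a constant and satisfies $h(v)=h(u)+1$. Hence
$F_T$ is eventually obligatory exactly when $T$ has no drifting ray.

If $T$ is a directed ray, every finite subsystem of $F_T$ is obligatory, yet
$F_T$ can be omitted at every uncountable chromatic number. If $T$ is the ray
that takes $2n$ forward steps and then $n$ backward steps, for
$n=1,2,\dots$, then $F_T$ is eventually obligatory although its height tends
to infinity.
\end{example}

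One would like condition~(iii) to imply that $F$ is obligatory, at least when
$F$ is countable and locally finite. This is false.

\begin{theorem}[A bounded nonempty spectrum]\label{thm:gap}
There is a locally finite oriented tree $T$ such that
\[
 \aleph_1\in\Spec(F_T)\subseteq[\aleph_1,2^{\aleph_0}].
\]
\end{theorem}

So Li's spectrum dichotomy fails for locally finite systems, and the extra
hypothesis in Theorem~\ref{thm:countable}(b) cannot be deleted. Under the
continuum hypothesis, the bound in Theorem~\ref{thm:countable}(a) is attained.

\subsection{Logical dependence and organization}

Part~\ref{part:one} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:full}. Part~\ref{part:two} proves
Theorems~\ref{thm:countable} and~\ref{thm:gap}. The imported results
(E1)--(E6) are stated in Section~\ref{sec:prelim}.

\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Result & Main ingredients & Imported results\\
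\midrule
Negative half & labelled lift; merging height functions & (E1), (E2)\\
Positive half & rank lemma; transfinite elimination & (E3), (E4)\\
Full spectra & the negative half & (E1), (E2), (E6)\\
Countable thresholds & elimination with finite exceptions & (E3), (E5)\\
Bounded nonempty spectrum & a lift with interleaved labels & none\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Relation to previous work}

Erd\H{o}s and Hajnal \cite{EH66} showed that the finite obligatory graphs are
the bipartite ones. For finite hypergraphs, the need for linearity goes back
to Erd\H{o}s, Hajnal and Rothschild \cite{EHR}, closure under one-point
amalgamation to Komj\'ath \cite{Komjath}, and the obligatory bipartite
expansions to Reiher \cite{Reiher}. The closest predecessor of this paper is
Li's classification \cite{Li}. We take from it the one-apex lift and the
cycle-collapse argument, and we add labels from the shift graphs of Erd\H{o}s
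and Hajnal \cite{EH68}.

Infinite obligatory graphs were studied by Hajnal and Komj\'ath \cite{HK}. That
every bipartite graph is eventually obligatory follows from Kojman's
filtration theorem \cite{Kojman}, which rests on Shelah's revised GCH theorem
\cite{Shelah}. Section~\ref{sec:expansions} transfers this fact to expansions,
using the $\Delta$-system reduction from \cite{Reiher}. The main work is to
decide which infinite amalgamations of expansions remain forced.

The key to that question is the rank lemma of Section~\ref{sec:ranks}. It was
suggested by the work of Halevi, Kaplan and Shelah \cite{HKS}, in which
order-type graphs with unboundedly long overlaps are shown to have small
chromatic number. The host in Theorem~\ref{thm:gap} borrows from Lambie-Hanson
\cite{LH} the idea of interleaving patterns whose length grows along the
countably many lower neighbours of a vertex.

\part{Structure and classification}\label{part:one}

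\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

A colouring is proper if no edge is monochromatic, and $\chi$ is the least
number of colours in a proper colouring. Copies are injective and need not be
induced. A hypergraph is \emph{linear} if distinct edges share at most one
vertex. A \emph{Berge cycle of length $m$} is a cycle of length $2m$ in the
Levi graph.

The expansion $J^+$ of a graph $J$ is obtained by adding $k-2$ private
vertices to every edge. The vertices of $J$ are its core vertices, and the
added ones are its tips. We write $\lh(\sigma)$ for the ordinal length of a
sequence, and $\beth_\omega(\nu)=\sup\{\nu,2^\nu,2^{2^\nu},\dots\}$.

\subsection{External theorem interface}

We use the $\Delta$-system lemma, the finite bipartite Ramsey theorem, and the
following results.

\begin{enumerate}[label=\textup{(E\arabic*)}]
\item (Erd\H{o}s--Rado \cite{ER}.) For each cardinal $\kappa$ and each
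$m<\omega$ there is a cardinal $\lambda$ such that every $\kappa$-colouring of
$[\lambda]^m$ has an infinite homogeneous set.
\item (Erd\H{o}s--Hajnal \cite[Theorem~7.4]{EH66}.) For each uncountable
$\kappa$ and each $n<\omega$, some graph of chromatic number exactly $\kappa$
has no odd cycle of length at most $n$.
\item (Fodor \cite{Fodor}.) Let $\theta$ be infinite, and let
$W(x)\subseteq V\setminus\{x\}$ have size less than $\theta$ for each $x\in V$.
Then $V$ can be partitioned into at most $\theta$ \emph{free} sets, that is,
sets $Y$ with $Y\cap W(x)=\varnothing$ for all $x\in Y$.
\item (Kojman \cite[\S3]{Kojman}.) Let $\theta$ be infinite,
$\mu=\beth_\omega(\theta)$ and $|V|>\mu$. Let
$\Phi:\mathcal P(V)\to\mathcal P(V)$ reverse inclusion, with $|\Phi(Y)|\le\mu$
whenever $|Y|=\theta$. Then $V$ is the union of a continuous increasing chain
of sets $V_\alpha$ of size less than $|V|$ such that
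$\Phi(Y)\subseteq V_\alpha$ for every $Y\in[V_\alpha]^\mu$.
\item (Reiher \cite[Theorem~1.2]{Reiher}.) For finite $N$, the $k$-graph
$K_{N,N}^+$ is obligatory.
\item (Li \cite[Theorem~1.2]{Li}.) Every uncountable cardinal is the chromatic
number of a linear triple system.
\end{enumerate}

\subsection{Heights and blocks}

Suppose that a core is chosen in each edge so that all remaining incidences
are bridges. The prescribed height differences then vanish along every cycle
of $I(F)$. The choice therefore defines a height function, unique up to a
constant on each component.

\begin{lemma}[Block decomposition]\label{lem:blocks}
Let $F$ be linear, with only even Berge cycles and with a height function.
\begin{enumerate}
\item The cores of a block form a connected bipartite graph $J$, and the block
is $J^+$.
\item The blocks can be well-ordered so that each shares at most one vertex
with the union of its predecessors. If $F$ is countable, the order type can be
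taken to be at most $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Berge cycles use only core incidences, so $J$ is connected. Distinct edges have
distinct cores by linearity. A cycle of $J$ gives a Berge cycle of the same
length, so $J$ is bipartite. Suppose that a tip $v$ of $e$ lies in another edge
$e'$ of the block. A path of core incidences from $e$ to $e'$, followed by the
incidence $e'v$, then shows that $ev$ is not a bridge. This contradiction
proves~(i).

The incidence graph between vertices and blocks is a forest. Otherwise, as
blocks are connected, some path of $I(F)$ joins two vertices of a block $P$
without using an edge of $P$. A shortest such path, closed up inside $P$, is a
Berge cycle with edges both in $P$ and outside $P$, which is impossible.

Root each tree of this forest at a vertex. Any well-order in which every block
follows its ancestors satisfies~(ii). Each block has finitely many ancestors,
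so the assertion about the order type also follows.
\end{proof}

\section{The shift-labelled lift}\label{sec:lift}

The following construction and lemma are those of \cite[\S\S3--4]{Li}, with a
hypergraph in place of a graph.

\begin{definition}
Let $A$ be a $j$-graph, $j\ge2$, and let $\Lambda$ be an infinite cardinal.
The vertices of $\Lift(A,\Lambda)$ are the pairs $(\sigma,x)$, where
$x\in V(A)$ and the \emph{node} $\sigma$ is a sequence of edges of $A$ of
length less than $\Lambda$. Its edges are the sets
\[
 (\{\sigma\}\times e)\cup\{(\tau,z)\}
 \qquad\text{with }\sigma\subsetneq\tau\text{ and }\tau(\lh(\sigma))=e.
\]
Such an edge has \emph{base} $\{\sigma\}\times e$ and \emph{apex} $(\tau,z)$.
\end{definition}

Call a Berge cycle \emph{linear} if any two of its edges share at most one
vertex.

\begin{lemma}[Cycle collapse]\label{lem:collapse}
Let $v_0,f_0,\dots,v_{m-1},f_{m-1}$ be a linear Berge cycle in
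$\Lift(A,\Lambda)$. Then all $v_i$ have the same node, and $v_i,v_{i+1}$ lie in
the base of $f_i$. Deleting the node from these vertices and bases gives a
linear Berge cycle in $A$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a shortest node among those of the $v_i$. Consecutive nodes are
comparable, so going round the cycle shows that all of them extend $\sigma$.
Suppose that some extension is proper, and take a maximal cyclic interval of
vertices whose nodes properly extend $\sigma$. By comparability, these nodes
have the same entry $e$ at position $\lh(\sigma)$. The two cycle edges that
leave the interval are distinct, and both have base $\{\sigma\}\times e$. This
contradicts linearity.

Thus every $v_i$ has node $\sigma$. Two vertices of a lift edge with the same
node lie in its base, and the remaining assertions follow.
\end{proof}

A \emph{graded walk} in a digraph $D$ is a sequence $(d_t,h_t)_{t<\omega}$ in
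$V(D)\times\mathbb Z$ in which each step either changes nothing, or follows an
arc and raises $h_t$ by one, or goes against an arc and lowers $h_t$ by one.

\begin{lemma}[Two opposite shifts]\label{lem:shift}
For each $n<\omega$ and each cardinal $\kappa$, there is a digraph $D$ whose
underlying graph has chromatic number greater than $\kappa$ and in which no
graded walk has $n$-drifting heights.
\end{lemma}

\begin{proof}
The vertices are the increasing tuples
$(a,b)=(a_0,\dots,a_{n+1},b_0,\dots,b_{n+1})$ of ordinals below $\lambda$. Put
$(a,b)\to(a',b')$ when
\[
 a'_i=a_{i+1}\quad\text{and}\quad b_i=b'_{i+1}\qquad(0\le i\le n).
\]
The tuples from any infinite set span an arc. By (E1), the chromatic number
exceeds $\kappa$ when $\lambda$ is large.

Consider a graded walk with $d_t=(a^t,b^t)$, where $h_t\to-\infty$ and
$h_t\le h_s+n$ for $s<t$. Let $t_j$ be the first time at height $h_0-j$. For
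$t_j\le t\le t_{j+1}$, the index $i(t)=n+h_{t_j}-h_t$ lies in $[0,n+1]$, and
$a^t_{i(t)}$ does not depend on $t$. Hence
\[
 a^{t_{j+1}}_n<a^{t_{j+1}}_{n+1}=a^{t_j}_n
\]
for all $j$, which is impossible for ordinals. If the heights drift upwards,
the same argument applies to $b$.
\end{proof}

\begin{proposition}[Linear traces]\label{prop:host}
For each $n<\omega$ and each uncountable $\kappa$, there is a $k$-graph
$H(n,\kappa)$ of chromatic number $\kappa$ with the following property. Every
linear subhypergraph has no odd Berge cycle of length at most $n$, and has a
height function with no $n$-drifting ray.
\end{proposition}

\begin{proof}
Take $G$ from (E2) and $D$ from Lemma~\ref{lem:shift}. We construct $j$-graphs
$H_j$ for $2\le j\le k$. Their vertices and edges carry labels $\ell$ in
$V(D)$, and each edge has a designated core.

The graph $H_2$ consists of disjoint copies $G_d$ of $G$, one for each
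$d\in V(D)$. All vertices and edges of $G_d$ have label $d$, and each edge is
its own core. Given $H_j$, put $\Lambda=(2^{\kappa+|V(H_j)|})^+$. Obtain
$H_{j+1}$ from $\Lift(H_j,\Lambda)$ by keeping only the edges
\[
 (\{\sigma\}\times e)\cup\{(\tau,z)\}\qquad\text{with }\ell(e)\to\ell(z).
\]
Such an edge inherits its label and core from $e$, and $(\sigma,x)$ inherits
the label of $x$. Thus the core vertices of any edge $f$ have label $\ell(f)$,
while its other vertices $v$ satisfy $\ell(f)\to\ell(v)$. Put
$H(n,\kappa)=H_k$.

Every core projects to an edge of $G$, so $\chi(H_k)\le\kappa$. For the lower
bound we prove the following by induction on $j$.
\begin{quote}
For every colouring of $H_j$ with fewer than $\kappa$ colours, there are an
edge $e$ and a vertex $z$, possibly in $e$, such that $\ell(e)\to\ell(z)$ and
$e\cup\{z\}$ is monochromatic.
\end{quote}
For $j=2$, choose a monochromatic edge in each $G_d$ and give its colour to
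$d$. Some arc of $D$ is monochromatic, and this provides $e$ and $z$.

Now let $\gamma$ be such a colouring of $H_{j+1}$. Build a sequence of length
$\Lambda$ as follows. At the initial segment $\sigma$, choose
$e_\sigma,z_\sigma$ for the colouring $\gamma(\sigma,\cdot)$ of $H_j$, and
append $e_\sigma$. There are fewer than $\Lambda$ possible colourings, so two
proper initial segments $\sigma\subsetneq\tau$ induce the same one. The edge
$(\{\sigma\}\times e_\sigma)\cup\{(\tau,z_\sigma)\}$ and the vertex
$(\tau,z_\sigma)$ complete the induction.

Finally, let $F\subseteq H_k$ be linear. By $k-2$ applications of
Lemma~\ref{lem:collapse}, every Berge cycle of $F$ uses only core incidences
and projects to a cycle of the same length in $G$. So $F$ has no odd Berge
cycle of length at most $n$, and the designated cores define a height function
$h$. Along any ray of $I(F)$, the pairs $(\ell,h)$ form a graded walk in $D$.
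The ray is therefore not $n$-drifting.
\end{proof}

The height function obtained here may depend on $n$. The next lemma removes
this dependence. A sequence of heights has a \emph{rise} of size $m$ if
$h_t-h_s=m$ for some $s<t$, and a \emph{fall} of size $m$ if $h_s-h_t=m$ for
some $s<t$.

\begin{lemma}[Merging height functions]\label{lem:merge}
Suppose that, for every $n$, $F$ has a height function $h_n$ with no
$n$-drifting ray. Then $F$ has a height function with no drifting ray.
\end{lemma}

\begin{proof}
Contract all incidences of $I(F)$ that are not bridges. The result is a forest,
and every height function is constant on each contracted component. Root each
tree, and assign a \emph{stage} to its nodes, starting with $0$ at the root.
Suppose that $X$ has stage $n$. Its ancestors of stage $n$, including $X$,
form a path. If $h_n$ has both a rise and a fall of size greater than $n$ along
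this path, give the children of $X$ stage $n+1$. Otherwise give them stage $n$.

If an edge of $F$ lies in a component of stage $n$, give it the core that it
has under $h_n$. All tip incidences are bridges, so this defines a height
function $h$. Along a path that stays in stage $n$, the difference $h-h_n$ is
constant.

Suppose that a ray $R$ is drifting for $h$. It crosses infinitely many bridges,
each once. After discarding an initial segment, its image in the forest moves
away from the root, so its stages do not decrease. If they are unbounded, then
$R$ has arbitrarily large rises and arbitrarily large falls, and it is not
drifting.

Hence a tail of $R$ has a constant stage $n$. If $h\to+\infty$ on this tail,
then it has a rise of size greater than $n$, and therefore no such fall. The
case $h\to-\infty$ is symmetric. The tail is thus $n$-drifting for $h_n$, a
contradiction.
\end{proof}

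\section{Ordinal ranks along a walk}\label{sec:ranks}

An \emph{integer walk} is a finite or infinite sequence $w$ of integers with
$|w(t+1)-w(t)|=1$. A pair $(a,c)$ of ordinal sequences \emph{obeys step $t$} of
$w$ if
\begin{equation}\label{eq:obey}
\begin{aligned}
 c(t+1)&<a(t)&&\text{when }w(t+1)=w(t)+1,\\
 a(t+1)&<c(t)&&\text{when }w(t+1)=w(t)-1.
\end{aligned}
\end{equation}
The \emph{pattern} of an ordinal sequence $r$ is $\{(s,t):r(s)<r(t)\}$. The
pointwise minimum of finitely many sequences with a common pattern has that
pattern too.

\begin{lemma}[Folding]\label{lem:fold}
Suppose that $a$ and $c$ have the same pattern and that $(a,c)$ obeys every
step of $w$. Let $s<t$.
\begin{enumerate}
\item If $w(t)=w(s)$, then $a(t)<a(s)$ and $c(t)<c(s)$.
\item If $w(t)=w(s)+1$, then $c(t)<a(s)$.
\item If $w(t)=w(s)-1$, then $a(t)<c(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two inequalities in (i) are equivalent, and we prove them by induction on
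$t-s$. If the value $w(s)$ occurs strictly between $s$ and $t$, use
transitivity. Otherwise $w(s+1)=w(t-1)$ equals $w(s)+1$ or $w(s)-1$. In these
two cases we have, respectively,
\[
 a(t)<c(t-1)\le c(s+1)<a(s),\qquad c(t)<a(t-1)\le a(s+1)<c(s).
\]
For (ii), choose $u\in[s,t)$ with $w(u)=w(s)$ and $w(u+1)=w(t)$. Then
$c(t)\le c(u+1)<a(u)\le a(s)$. Part~(iii) is symmetric.
\end{proof}

\begin{lemma}[Rank lemma]\label{lem:rank}
Let $w$ be an infinite integer walk that is not drifting, and let $\eta$ be an
ordinal. The sequences $r:\omega\to\eta$ can be coloured with $2^{\aleph_0}$
colours so that the following holds. If $\mathcal A$ and $\mathcal C$ are
nonempty finite subsets of one colour class, with pointwise minima $a$ and $c$,
then $(a,c)$ disobeys some step of $w$.
\end{lemma}

\begin{proof}
If $w$ takes some value infinitely often, colour each sequence by its pattern.
By Lemma~\ref{lem:fold}(i), a pair obeying all steps would give an infinite
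decreasing sequence of ordinals.

Otherwise $w$ tends to $+\infty$ or to $-\infty$. Replacing $w$ by $-w$ and
exchanging $\mathcal A$ with $\mathcal C$ if necessary, assume that
$w\to+\infty$. As $w$ is not drifting, the sets
\[
 B_n=\{s:w(t)=w(s)-n\text{ for some }t\ge s\}
\]
are all nonempty. They decrease with $n$. Put
\[
 \delta(r)=\sup_{n<\omega}\ \min_{s\in B_n}r(s).
\]
For each ordinal $\delta\le\eta$ of cofinality $\omega$, fix an increasing
sequence $(\delta[m])_{m<\omega}$ cofinal in $\delta$. The colour of $r$
consists of its pattern and, when $\delta(r)$ has cofinality $\omega$, the set
\begin{equation}\label{eq:colour}
 \{(t,m):r(t)\le\delta(r)[m]\}.
\end{equation}

Suppose that $\mathcal A\cup\mathcal C$ is monochromatic and that $(a,c)$ obeys
every step. The members of $\mathcal A\cup\mathcal C\cup\{a,c\}$ share a
pattern, so they attain their minima on $B_n$ at a common time $s_n$. For each
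of them, $r(s_n)$ is nondecreasing with supremum $\delta(r)$. Since
$w(s_n)\ge n+\min w$, both $s_n$ and $w(s_n)$ tend to infinity.

\emph{Step 1: comparing the limits.} Let $t$ be the first time after $s_{n+1}$
with $w(t)=w(s_{n+1})-1$. Then $t\in B_n$, and Lemma~\ref{lem:fold}(iii) gives
\begin{equation}\label{eq:minima}
 a(s_n)\le a(t)<c(s_{n+1}).
\end{equation}
Thus $\delta(a)\le\delta(c)$. Some $r_0\in\mathcal A$ satisfies
$r_0(s_n)=a(s_n)$ for infinitely many $n$, so $\delta(r_0)=\delta(a)$. It
follows that
\begin{equation}\label{eq:limits}
 \delta(r_0)\le\delta(r)\qquad\text{for all }r\in\mathcal C.
\end{equation}

\emph{Step 2: the limits have cofinality $\omega$.} We claim that if $t>s_0$
and $w(t)=w(s_0)+j$ with $j\ge1$, then $r(t)<r(s_j)$ for every $r$ with the
common pattern. Use induction on $j$. Choose $s\in[s_0,t)$ with $w(s)=w(t)-1$,
taking $s=s_0$ if $j=1$. Lemma~\ref{lem:fold}(ii), the induction hypothesis
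and \eqref{eq:minima} give
\[
 c(t)<a(s)\le a(s_{j-1})<c(s_j).
\]
This proves the claim. Applied to $t=s_n$ for large $n$, it shows that the
sequence $(r(s_n))_n$ has no largest term. Hence $\delta(r)$ has cofinality
$\omega$, and the set \eqref{eq:colour} is the same for all
$r\in\mathcal A\cup\mathcal C$.

\emph{Step 3: crossing a threshold.} By \eqref{eq:limits} and the finiteness of
$\mathcal C$, we can choose $m$ so large that $\beta=\delta(r_0)[m]$ satisfies
\[
 r_0(s_0)\le\beta\le\delta(r)[m]\qquad\text{for all }r\in\mathcal C.
\]
Next choose $n$ with $r_0(s_n)>\beta$, $s_n>s_0$ and $w(s_n)>w(s_0)$. There is
an increasing sequence of times, from $s_0$ to $s_n$, along which $w$ increases
by exactly one at each term. Two consecutive terms $s<t$ satisfy
$r_0(s)\le\beta<r_0(t)$.

By \eqref{eq:colour}, every $r\in\mathcal C$ has $r(t)>\delta(r)[m]\ge\beta$.
Therefore $c(t)>\beta\ge r_0(s)\ge a(s)$. Since $w(t)=w(s)+1$, this contradicts
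Lemma~\ref{lem:fold}(ii).
\end{proof}

\section{Infinite bipartite expansions}\label{sec:expansions}

\begin{lemma}\label{lem:expansion}
Let $k\ge2$ and let $\theta$ be an infinite cardinal. Every $k$-graph $H$
without a copy of $K_{\theta,\theta}^+$ has $\chi(H)\le\beth_\omega(\theta)$.
\end{lemma}

\begin{proof}
Put $\mu=\beth_\omega(\theta)$, and first let $k=2$. We show by induction on
$|V(H)|$ that some well-order gives each vertex fewer than $\mu$ earlier
neighbours. This is clear if $|V(H)|\le\mu$. Otherwise apply (E4), with
$\Phi(Y)$ the set of common neighbours of $Y$. A vertex outside $V_\alpha$ then
has fewer than $\mu$ neighbours in $V_\alpha$. Concatenate the inductively
given orders on $V_0$ and on the sets $V_{\alpha+1}\setminus V_\alpha$. Greedy
colouring along the resulting order gives $\chi(H)\le\mu$.

Now use induction on $k$. Call a set of size $j\in[2,k)$ \emph{heavy} if it is
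the root of a $\Delta$-system of $\theta^+$ edges. The heavy $j$-sets contain
no $j$-uniform expansion of $K_{\theta,\theta}$, since we could enlarge its
edges one at a time to edges of $H$, always using fresh vertices. So there is a
$\mu$-colouring with no monochromatic heavy set, and it suffices to colour each
of its classes. By the $\Delta$-system lemma, we may therefore assume that
every pair lies in at most $\theta$ edges.

Put $\lambda=(2^\theta)^+$, and join two vertices if they lie in a common edge.
Since $\beth_\omega(\lambda)=\mu$, it is enough to show that this graph omits
$K_{\lambda,\lambda}$. Otherwise there are disjoint sets $X,Y$ of sizes
$\theta^+,\lambda$ and edges $e_{xy}\supseteq\{x,y\}$ for $x\in X$ and
$y\in Y$.

For any set $U$ of size at most $\theta$, at most $\theta$ edges contain two
vertices of $U$. Hence, for each $y$, we can recursively choose
$X_y\in[X]^\theta$ so that the edges $e_{xy}$, $x\in X_y$, pairwise meet only
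in $y$. There are $2^\theta$ possibilities for $X_y$, so after shrinking $Y$ we
may assume that all $X_y$ equal one set $X'$.

Now choose $\theta$ vertices $y\in Y$ in turn. Let $U$ be the union of $X'$ and
the edges $e_{xy'}$ with $x\in X'$ and $y'$ already chosen. Take $y$ outside
$U$ and outside every edge that contains two vertices of $U$. Then
$e_{xy}\cap U=\{x\}$ for all $x\in X'$. The edges obtained form a copy of
$K_{\theta,\theta}^+$, a contradiction.
\end{proof}

\section{Eventually obligatory hypergraphs}\label{sec:classification}

Until the proof of Theorem~\ref{thm:main}, let $F$ satisfy condition~(iii) with
the height function $h$, and let $H$ be $F$-free. We wish to bound $\chi(H)$,
so we may assume that $|V(H)|>\nu$. Isolated vertices can then be added to any
copy, so we may also assume that $F$ has none.

Call a set \emph{small} if it has size at most $\nu$. When $F$ is countable
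with finite blocks, Lemmas~\ref{lem:elimination} and~\ref{lem:good} also hold
with ``small'' meaning ``finite'', by the same proofs. That version is used in
Section~\ref{sec:countable}.

\subsection{The cell graph}

In an expansion, say that core vertices have \emph{kind} $0$ and tips have
\emph{kind} $1$. Declare two vertices of $F$ equivalent if they have the same
kind in a common block, and call the classes of the generated equivalence
relation \emph{cells}. For a block $P$, let $P^i$ be the cell containing its
vertices of kind $i$. The height is constant on cells, and $h(P^1)=h(P^0)+1$.
Let $\Gamma$ be the multigraph on the cells in which each block $P$ is an edge
joining $P^0$ to $P^1$.

\begin{lemma}\label{lem:cells}
Let $Z_0,Z_1,\dots$ be an infinite walk in $\Gamma$. If $|h(Z_t)|\to\infty$,
then $|h|\to\infty$ along some ray of $I(F)$. The sequence $(h(Z_t))$ is never
drifting.
\end{lemma}

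\begin{proof}
Choose a vertex in each $Z_t$. Consecutive chosen vertices, in $Z_t$ and
$Z_{t+1}$, are joined in $I(F)$ by a finite walk inside blocks incident with
$Z_t$. All its heights are within $1$ of $h(Z_t)$. Concatenate these walks. If
$|h(Z_t)|\to\infty$, each node is visited finitely often, so erasing loops
leaves a ray that is a subsequence of the walk. Along it $|h|\to\infty$. If
$(h(Z_t))$ were $n$-drifting, this ray would be $(n+2)$-drifting.
\end{proof}

\subsection{Transfinite elimination}

For a block $P$ with $p$ vertices, put $K_P=K_{p,p}^+$. By
Lemma~\ref{lem:blocks}(i) and the symmetry of $K_P$, there is a kind-preserving
embedding of $P$ into $K_P$ that sends any prescribed vertex to any prescribed
vertex of the same kind.

For each cell $Z$ we define a decreasing sequence of sets $X_Z^\alpha$. Start
with $X_Z^0=V(H)$, and take intersections at limits. A copy of $K_P$ in $H$ is
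\emph{$\alpha$-alive} if its vertices of kind $i$ lie in $X^\alpha_{P^i}$, for
$i=0,1$. A vertex $x\in X_Z^\alpha$ is kept in $X_Z^{\alpha+1}$ exactly when
the following holds.
\begin{quote}
Whenever $P^i=Z$ and $W\subseteq V(H)\setminus\{x\}$ is small, some
$\alpha$-alive copy of $K_P$ avoids $W$ and has $x$ as a vertex of kind $i$.
\end{quote}
The process stabilizes, say at the sets $X_Z$.

\begin{lemma}\label{lem:elimination}
In some component of $\Gamma$, all the sets $X_Z$ are empty.
\end{lemma}

\begin{proof}
If $X_Z\ne\varnothing$ and $Z'$ is adjacent to $Z$, the retention rule shows
that $X_{Z'}$ is not small. Every cell has a neighbour. So if the lemma fails,
then no $X_Z$ is small.

We then embed $F$ block by block, in the order of Lemma~\ref{lem:blocks}(ii),
sending each cell $Z$ into $X_Z$. When the block $P$ is reached, the set $U$ of
used vertices is small. If a vertex $v$ of $P$ already has an image, call that
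image $x$. Otherwise choose any vertex $v$ of $P$, in the cell $Z$ say, and
take $x\in X_Z\setminus U$. Apply the retention rule at the final stage with
$W=U\setminus\{x\}$, and embed $P$ in the resulting copy of $K_P$ with
$v\mapsto x$. This produces a copy of $F$ in $H$, a contradiction.
\end{proof}

Fix a cell $Z_0$ in such a component. For $x\in V(H)$ and $Z$ in the component,
let $\rho(x,Z)$ be the ordinal $\alpha$ with
$x\in X_Z^\alpha\setminus X_Z^{\alpha+1}$. Choose a block $P(x,Z)$ and a small
set $W(x,Z)$ that witness this removal.

The \emph{route} of $x$ is the walk $Z_0,P_0,Z_1,P_1,\dots$ in $\Gamma$ defined
by $P_t=P(x,Z_t)$. Put
\[
 r_x(t)=\rho(x,Z_t),\qquad W_t(x)=W(x,Z_t).
\]
Consider an edge of $H$ whose vertices have the same route up to $Z_{t+1}$, and
split it into a core and tips. We say that it \emph{obeys step $t$} if
\eqref{eq:obey} holds for the heights $w(s)=h(Z_s)$, where $a$ and $c$ are the
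pointwise minima of $r_x$ over the core and over the tips.

\begin{lemma}\label{lem:good}
Suppose that the vertices of $Y\subseteq V(H)$ have the same route up to
$Z_{t+1}$, and that $Y$ is free for $W_t$. Then every copy of $K_{P_t}$ in
$H[Y]$ has an edge that obeys step $t$, with the core and tips given by the
copy.
\end{lemma}

\begin{proof}
Let $Z_t=P_t^i$. Among the vertices of kind $i$ in the copy, choose $x$ with
$\alpha=r_x(t)$ least. The copy avoids $W_t(x)$, so it is not $\alpha$-alive.
All its vertices of kind $i$ lie in $X_{Z_t}^\alpha$. Hence some vertex $y$ of
kind $1-i$ has $r_y(t+1)<\alpha$. Any edge of the copy through $y$ obeys
step~$t$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (iii), and keep the notation above. By Lemma~\ref{lem:cells}, no route
has drifting heights. Colour each $x\in V(H)$ by three data:
\begin{itemize}
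\item its route;
\item the colour of $r_x$ under Lemma~\ref{lem:rank}, applied to the heights of
that route;
\item its class in a partition into $\nu^+$ sets that are free for
$x\mapsto\bigcup_tW_t(x)$, given by (E3).
\end{itemize}
This uses at most $2^\nu$ colours. Let $Y$ be a colour class. By
Lemma~\ref{lem:rank},
\begin{equation}\label{eq:disobey}
 \text{every edge of $H[Y]$, however it is split, disobeys some step.}
\end{equation}

Put $\lambda=(2^{\nu^+})^+$, and suppose that $H[Y]$ contains
$K_{\lambda,\lambda}^+$. Label each edge of the copy by a step that it
disobeys. Fix $\nu^+$ core vertices on one side. Some $\lambda$ core vertices
on the other side induce the same labelling of this set, and that labelling is
constant on $\nu^+$ points. We obtain a copy of $K_{\nu,\nu}^+$ all of whose
edges disobey one step $t$. It contains $K_{P_t}$, contrary to
Lemma~\ref{lem:good}.

Lemma~\ref{lem:expansion} now gives
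$\chi(H[Y])\le\beth_\omega(\lambda)=\beth_\omega(\nu)$. Using disjoint palettes
on the classes, we get $\chi(H)\le\beth_\omega(\nu)$. This proves (ii), which
plainly implies (i).

Assume (i). Consider the $k$-graph on $[\lambda]^{k-1}$ whose edges are the
sets $[S]^{k-1}$ with $S\in[\lambda]^k$; compare \cite{EHR}. It is linear, and
by (E1) its chromatic number is unbounded as $\lambda$ grows. So $F$ is linear.
For large $\kappa$, $F$ also embeds in $H(n,\kappa)$ for every $n$.
Proposition~\ref{prop:host} and Lemma~\ref{lem:merge} now give (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:full}]
A nonlinear triple system is omitted by the hosts in (E6). Let $F$ be linear
and fail (iii). By Lemma~\ref{lem:merge}, there is an $n$ such that either $F$
has an odd Berge cycle of length at most $n$, or $F$ has no height function
without $n$-drifting rays. Then $H(n,\kappa)$ omits $F$ for every uncountable
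$\kappa$.
\end{proof}

\part{Countable systems and their spectra}\label{part:two}

\section{Thresholds for systems with finite blocks}\label{sec:countable}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
Let $H$ be $F$-free, and run the elimination with ``small'' meaning ``finite''.
Suppose that the vertices of $Y$ have the same route up to $Z_m$, and that $Y$
is free for each $W_t$ with $t<m$. Let $E_m(Y)$ consist of the edges of $H[Y]$
that, under every splitting, disobey some step $t<m$. We claim that
\begin{equation}\label{eq:Em}
 \chi(Y,E_m(Y))\le\aleph_0.
\end{equation}
Let $p$ be the largest number of vertices in $P_0,\dots,P_{m-1}$. Choose a
finite $N$ such that every $m$-colouring of the edges of $K_{N,N}$ has a
monochromatic $K_{p,p}$. A copy of $K_{N,N}^+$ in $E_m(Y)$ would contain, for
some $t<m$, a copy of $K_{P_t}$ all of whose edges disobey step $t$.
Lemma~\ref{lem:good} forbids this, so (E5) proves \eqref{eq:Em}.

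For (a), use the colouring from the proof of Theorem~\ref{thm:main}. It has at
most $2^{\aleph_0}$ classes $Y$. By \eqref{eq:disobey}, and since an edge has
finitely many splittings, the sets $E_m(Y)$ cover the edges of $H[Y]$. The
product of the colourings in \eqref{eq:Em} is a proper colouring of $H[Y]$ with
$2^{\aleph_0}$ colours. Hence $\chi(H)\le2^{\aleph_0}$.

For (b), Lemma~\ref{lem:cells} shows that every route visits some height
infinitely often. So for each $x$ there are $s<m$ with $h(Z_s)=h(Z_m)$ and
$r_x(s)\le r_x(m)$. Colour $x$ by the pair $(s,m)$, its route up to $Z_m$, and
the pattern of $r_x(0),\dots,r_x(m)$. Refine this colouring by (E3) so that its
classes are free for the finite sets $\bigcup_{t<m}W_t(x)$. There are countably
many classes $Y$. By Lemma~\ref{lem:fold}(i), every edge inside such a class
belongs to the corresponding $E_m(Y)$. Now \eqref{eq:Em} gives
$\chi(H)\le\aleph_0$.
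\end{proof}

\section{A bounded nonempty spectrum}\label{sec:gap}

Let $S$ be the set of strictly increasing $\omega$-sequences of countable
ordinals. For $a,b\in S$ and $j<\omega$, write $a\to_jb$ if
\begin{equation}\label{eq:interleave}
 b_{m+1}<a_m\quad\text{for all }m,\qquad\text{and}\qquad
 a_m<b_{m+2}\quad\text{for }m<j.
\end{equation}

\begin{lemma}[Interleaved labels]\label{lem:labels}
For every $\gamma:S\to\omega$ there are $a,b\in S$ with a common colour $i$
such that $a\to_ib$.
\end{lemma}

\begin{proof}
Take countable elementary submodels $N_0\in N_1\in\cdots$ of $(H(\vartheta),\in)$,
for a large regular $\vartheta$, with $\gamma\in N_0$. Put
$b_m=N_m\cap\omega_1$ and $i=\gamma(b)$. Call a sequence of length $i+1$
\emph{rich} if it extends to a member of $S$ of colour $i$. Call a shorter
sequence rich if it has uncountably many rich one-term extensions.

The sequence $b\restr(i+1)$ is rich. Suppose that $m\le i$ and that
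$b\restr(m+1)$ is rich. The set of ordinals that give a rich extension of
$b\restr m$ belongs to $N_m$ and contains $b_m\notin N_m$, so it is
uncountable. Thus $b\restr m$ is rich. It follows that the empty sequence is
rich.

For $m<i$, use elementarity to choose successively $a_m\in N_{m+2}$ above
$b_{m+1}$, keeping the sequence rich. Then choose $a_i>\sup_mb_m$, again
keeping it rich, and extend to $a\in S$ of colour $i$. This gives $a\to_ib$.
\end{proof}

Put $\Lambda=(2^{\aleph_0})^+$. Let $G$ be the graph whose vertices are the
triples $(b,L,\xi)$, where $b\in S$, $L$ is a partial function from $\omega$ to
$\Lambda$, and $\xi<\omega_1$. Two vertices are adjacent if they differ only in
$\xi$. The coordinate $b$ is the \emph{label} $\ell$ of a vertex or edge of
$G$, and also of a vertex of the lift.

Define $H^*\subseteq\Lift(G,\Lambda)$ as follows. Keep the triple with base
$\{\sigma\}\times g$ and apex $(\tau,(b,L,\xi))$ if, for some $j$,
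\[
 L(j)=\lh(\sigma)\qquad\text{and}\qquad\ell(g)\to_jb.
\]
Call any such $j$ an \emph{index} of the triple. A triple is determined by its
apex and any one of its indices, since $\sigma=\tau\restr L(j)$ and
$g=\tau(L(j))$.

\begin{lemma}\label{lem:Hstar}
$\chi(H^*)=\aleph_1$.
\end{lemma}

\begin{proof}
The coordinate $\xi$ is a proper colouring. Now fix a colouring with values in
$\omega$, and build a sequence of edges of $G$ by transfinite recursion. At the
current sequence $\sigma$, look for an edge $g$ such that $\{\sigma\}\times g$
is monochromatic, in colour $i$ say, and $(\ell(g),i)$ has not yet been
recorded. If there is one, append $g$ and record $(\ell(g),i)$ at position
$\lh(\sigma)$. There are only $2^{\aleph_0}$ possible records, so the process
stops at a sequence $\tau$ of length less than $\Lambda$.

For $b\in S$ and $i<\omega$, let $L_b(i)$ be the position of a record $(a,i)$
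with $a\to_ib$, if there is one. Two of the vertices $(\tau,(b,L_b,\xi))$,
$\xi<\omega_1$, have the same colour; call it $\gamma(b)$. Since the process
has stopped, $(b,\gamma(b))$ has been recorded.

Take $a,b,i$ from Lemma~\ref{lem:labels}. As $(a,i)$ has been recorded,
$L_b(i)$ is defined. The base at that position has colour $i$. Together with a
vertex $(\tau,(b,L_b,\xi))$ of colour $i$, it forms a monochromatic edge of
$H^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Grow $T$ from a root in rounds $n=1,2,\dots$. Round $n$ begins with $2n$
generations in which each vertex has one child, and arcs point from parent to
child. It ends with $n$ generations in which each vertex has $4n+1$ children,
and arcs point from child to parent. Every ray of $T$ eventually moves away
from the root, so it has arbitrarily large rises and falls and is not drifting.
Theorem~\ref{thm:countable}(a) therefore bounds $\Spec(F_T)$ by $2^{\aleph_0}$.

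By Lemma~\ref{lem:Hstar}, it remains to show that $H^*$ omits $F_T$. Suppose
that $F_T\subseteq H^*$. Applying Lemma~\ref{lem:collapse} to the loose
$4$-cycles shows that, for each arc $u\to v$ of $T$, some triple has apex $v$
and has $u$ in its base. Thus $\ell(u)\to_j\ell(v)$, where $j$ is an index of
that triple.

Let $x$ be a vertex of $T$ at the start of round $n$, and let $y$ be its
descendant after $2n$ generations. The first part of \eqref{eq:interleave},
used $2n$ times, gives $\ell(y)_{2n}<\ell(x)_0$.

For a given apex, the triples with an index below $2n$ have at most $4n$ base
vertices in all. So in each of the next $n$ generations we can pass from the
current vertex $v$ to a child $u$ with $\ell(u)\to_j\ell(v)$ for some
$j\ge2n$. The second part of \eqref{eq:interleave}, used $n$ times, shows that
the vertex $x'$ reached at the end of the round satisfies
\[
 \ell(x')_0<\ell(y)_{2n}<\ell(x)_0.
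\]
Repeating this in every round gives an infinite decreasing sequence of
ordinals, a contradiction.
\end{proof}

\section{Concluding perspective}

Theorem~\ref{thm:main} decides, for every uniform hypergraph, whether omitting
it bounds the chromatic number. Finite amalgamations of bipartite expansions
are always forced. An infinite amalgamation can be omitted at arbitrarily large
chromatic number exactly when every height function has a drifting ray, and a
lift labelled by two opposite shifts then omits it.

We have not determined the least bound for a given $F$. In particular, we do
not know whether $\beth_\omega(\nu)$ can be lowered in ZFC, and we do not
classify the infinite systems with empty spectrum.
Theorem~\ref{thm:countable}(b) gives a sufficient condition for that property,
and Theorem~\ref{thm:gap} shows that it is strictly stronger than
condition~(iii), even for locally finite triple systems.

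\begin{thebibliography}{99}

\bibitem{EH66}
P.~Erd\H{o}s and A.~Hajnal,
\emph{On chromatic number of graphs and set-systems},
Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 61--99.

\bibitem{EH68}
P.~Erd\H{o}s and A.~Hajnal,
\emph{On chromatic number of infinite graphs},
in \emph{Theory of Graphs} (Tihany, 1966), Academic Press, 1968, pp.~83--98.

\bibitem{EHR}
P.~Erd\H{o}s, A.~Hajnal, and B.~L. Rothschild,
\emph{On chromatic number of graphs and set-systems},
in \emph{Cambridge Summer School in Mathematical Logic}, Lecture Notes in
Math. 337, Springer, 1973, pp.~531--538.

\bibitem{ER}
P.~Erd\H{o}s and R.~Rado,
\emph{A partition calculus in set theory},
Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.

\bibitem{Fodor}
G.~Fodor,
\emph{Proof of a conjecture of P.~Erd\H{o}s},
Acta Sci. Math. (Szeged) \textbf{14} (1951--52), 219--227.

\bibitem{HK}
A.~Hajnal and P.~Komj\'ath,
\emph{What must and what need not be contained in a graph of uncountable
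chromatic number?},
Combinatorica \textbf{4} (1984), 47--52.

\bibitem{HKS}
Y.~Halevi, I.~Kaplan, and S.~Shelah,
\emph{Infinite stable graphs with large chromatic number II},
arXiv:2103.13931.

\bibitem{Kojman}
M.~Kojman,
\emph{Splitting families of sets in ZFC},
Adv. Math. \textbf{269} (2015), 707--725; arXiv:1209.1307.

\bibitem{Komjath}
P.~Komj\'ath,
\emph{Some remarks on obligatory subsystems of uncountably chromatic triple
systems},
Combinatorica \textbf{21} (2001), 233--238.

\bibitem{LH}
C.~Lambie-Hanson,
\emph{On the growth rate of chromatic numbers of finite subgraphs},
Adv. Math. \textbf{369} (2020), 107176.

\bibitem{Li}
E.~Li,
\emph{A resolution of Erd\H{o}s Problems 593 and 1177: obligatory triple
systems and exact spectra},
arXiv:2606.24882, 2026.

\bibitem{Reiher}
C.~Reiher,
\emph{Obligatory hypergraphs},
Proc. Amer. Math. Soc., doi:10.1090/proc/17021; arXiv:2403.11223.

\bibitem{Shelah}
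S.~Shelah,
\emph{The generalized continuum hypothesis revisited},
Israel J. Math. \textbf{116} (2000), 285--321.

\end{thebibliography}
\end{document}
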